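\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\op}[1]{\mathsf{#1}}

\title{\textsc{Quantum Greedy+Max}: Near-Optimal Query Complexity\\ for Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selecting $k$ out of $n$ items to approximately maximize a monotone submodular function takes nearly $n$ classical value queries. We determine the quantum query complexity of this problem up to logarithmic factors: for every $k$, a $(1-1/\ee-\eps)$-approximation can be found with $\Ot(\sqrt{n/k})$ queries. This improves the $\Ot(\min\{\sqrt n,n/k\})$ algorithm of Jiang, Sun, Yao, Ye, Zhang and Zhang and matches their lower bound. Under a knapsack constraint, the complexity jumps at ratio $1/2$. If the total cost of all items is $w$ times the capacity, then a quantum version of \textsc{Greedy+Max} gives a $(1/2-\eps)$-approximation with a near-optimal $\Ot(\sqrt w)$ queries. Every fixed ratio strictly between $1/2$ and $1-1/\ee$ has complexity $\widetilde\Theta(\sqrt n)$, even when $w<2$. Our algorithms run one quantum search per item, and all the searches share the same queries. The analysis uses submodularity to show that they barely disturb each other.
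\end{abstract}

\section{Introduction}
Many summarization and recommendation tasks ask for a cheap subset of a large dataset that maximizes a monotone submodular function. Evaluating the function is often the main expense, so algorithms are compared by their number of value queries. Classically, this number is well understood. Variants of \textsc{Greedy} \cite{NWF,BV} need nearly linearly many queries under a cardinality constraint. Avdiukhin, Yaroslavtsev and Zhou \cite{AYZ} extended such variants to a knapsack constraint, with ratio almost $1/2$, by augmenting partial greedy solutions with a single item. Nearly linearly many queries are also necessary \cite{LFKK,PR}.

The framework of \cite{AYZ} is meant for any model of computation that supports \textsc{Greedy}. In this paper we study it in the quantum query model, where the linear barrier does not apply. Finding \emph{one} of $k$ marked items among $n$ by quantum search takes about $\sqrt{n/k}$ queries. We show that an \emph{entire} approximate run of \textsc{Greedy} costs no more, up to logarithmic factors.

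\subsection{Preliminaries and our contributions}
Let $E$ be a set of $n$ items and let $f\colon 2^E\to\mathbb R_{\ge0}$ satisfy $f(\emptyset)=0$. Write $f(X\mid S)=f(X\cup S)-f(S)$ and $S+e=S\cup\{e\}$. We assume that $f$ is \emph{monotone} and \emph{submodular}, that is, $f(e\mid S)\ge f(e\mid S')\ge0$ for all $S\subseteq S'$. Items have known costs $c(e)\in[1,K]$. A set $S$ is feasible if $c(S)=\sum_{e\in S}c(e)\le K$, and $\opt$ is a feasible set of maximum value. Let
\[w=c(E)/K\le n.\]
We assume $w>1$, since otherwise $E$ is feasible. A \emph{cardinality constraint} has unit costs and $K=k$, so that $w=n/k$.

As in \cite{JSY}, values of $f$ have a finite exact encoding, and a query is the unitary $\ket{S,z}\mapsto\ket{S,z\oplus f(S)}$. Any set may be queried, and only queries are counted. The notation $\Ot$ hides factors polynomial in $\log(nK)$ and $1/\eps$; we have not optimized these factors. All our algorithms succeed with high probability.

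\begin{theorem}[\textsc{Quantum Greedy}]\label{thm:card}
For every $1\le k\le n$, there is a quantum algorithm that gives a $(1-1/\ee-\eps)$-approximation under a cardinality constraint using $\Ot(\sqrt{n/k})$ queries.
\end{theorem}

Every constant ratio requires $\Omega(\sqrt{n/k})$ queries when $k\le n/2$ \cite[Theorem 1.4]{JSY}. Hence Theorem~\ref{thm:card} is optimal up to logarithmic factors, and so is the dependence on $w$ in our next result.

\begin{theorem}[\textsc{Quantum Greedy+Max}]\label{thm:half}
There is a quantum algorithm that gives a $(1/2-\eps)$-approximation under a knapsack constraint using $\Ot(\sqrt w)$ queries.
\end{theorem}

The ratio $1/2$ of \textsc{Greedy+Max} turns out to be the best possible for any bound of this form.

\begin{theorem}[Beyond $1/2$]\label{thm:beyond}
Fix $\alpha\in(1/2,1-1/\ee)$. An $\alpha$-approximation under a knapsack constraint can be found with $\sqrt n\cdot\mathrm{polylog}(nK)$ quantum queries. It requires $\Omega(\sqrt n)$ quantum queries, even when $w<2$ and $K\le n$.
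\end{theorem}

\subsection{Relationship to previous work}
Sviridenko \cite{Svi} obtained the ratio $1-1/\ee$ under a knapsack constraint, and $O(n^2)$ classical queries are now known to suffice \cite{JCZ}. Ene and Nguyen \cite{EN} obtained $1-1/\ee-\eps$ with nearly linearly many queries for fixed $\eps$. The upper bound in Theorem~\ref{thm:beyond} adapts their method of guessing marginal values and, like theirs, has a constant exponential in $\mathrm{poly}(1/\eps)$. Peng and Rubinstein \cite{PR} proved a classical lower bound of $\Omega(n/\log^2n)$ for any constant ratio and $k=o(n)$.

Lee, Santha and Zhang \cite{LSZ} asked for the quantum query complexity of submodular maximization. The closest work is by Jiang et al.\ \cite{JSY}, who gave the bounds for a cardinality constraint in Table~\ref{tab}. Their bounds are polynomially apart whenever $k=n^\beta$ with $0<\beta<1$. For example, at $k=\sqrt n$ we reduce the number of queries from $\Ot(\sqrt n)$ to $\Ot(n^{1/4})$. They also showed that ratio $1-1/\ee+\eps$ requires $\exp(\Omega(\eps^2k))$ quantum queries when $k\le\eps n$. We know of no earlier quantum value-query algorithm for general costs.

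\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|}\hline
Reference & Model & Constraint & Approx. & Queries (fixed $\eps$)\\\hline\hline
\cite{BV} & classical & cardinality & $1-1/\ee-\eps$ & $\Ot(n)$\\
\cite{JSY} & quantum & cardinality & $1-1/\ee-\eps$ & $\Ot(\min\{\sqrt n,n/k\})$\\
\cite{JSY} & quantum & cardinality & any constant & $\Omega(\sqrt{n/k})$\\
Theorem~\ref{thm:card} & quantum & cardinality & $1-1/\ee-\eps$ & $\Ot(\sqrt{n/k})$\\\hline
\cite{AYZ} & classical & knapsack & $1/2-\eps$ & $\Ot(n)$\\
\cite{EN} & classical & knapsack & $1-1/\ee-\eps$ & $\Ot(n)$\\
Theorem~\ref{thm:half} & quantum & knapsack & $1/2-\eps$ & $\widetilde\Theta(\sqrt w)$\\
Theorem~\ref{thm:beyond} & quantum & knapsack & $1-1/\ee-\eps$ & $\widetilde\Theta(\sqrt n)$\\\hline
\end{tabular}
\caption{Value queries for monotone submodular maximization.}\label{tab}
\end{table}

\subsection{Our techniques}
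We start from an observation of \cite{JSY}: after a phase query to a product state, each qubit carries a sample of the marginal gain of its item. Thus polylogarithmically many queries test all the items of a set at once.

We keep one qubit per item. In each step we rotate all of them by about $\sqrt{k/n}$, test the items that are present, and discard those of low marginal gain. This freezes the useless items, as in other uses of the quantum Zeno effect \cite{KWH,BCD}. If the useful items were left alone, their amplitudes would become large after $\sqrt{n/k}$ steps.

The difficulty is that they are not left alone. The test of one item takes place in the presence of the others, so its outcome can reveal which others are present. Even a small constant fault rate destroys a search speedup \cite{RS}. We control the disturbance in three steps.

\begin{enumerate}
\item Only \emph{ambiguous} items, whose gain is near the threshold, reveal anything. We choose the threshold from a geometric distribution, so that an item is about as likely to be discarded as to be ambiguous. This bounds the number of ambiguous items over the whole search (Lemma~\ref{lem:basic}).
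\item We mix previously found items, called \emph{seeds}, into the queries. By submodularity, a few ambiguous items can overlap only slightly with a typical seed. Squared disturbances add over time, as in the Fisher information bounds of \cite{FI}, so a typical seed has almost no effect on the search (Lemma~\ref{lem:decouple}).
\item If the seeds are a nearly fair sample of the useful items, the same conclusion holds for items that have not been found yet. The search then returns a denser nearly fair sample, which provides the next seeds (Lemma~\ref{lem:fair}).
\end{enumerate}

We also need useful items to pass every test, which we derive from the Park--Pham theorem \cite{PP}. The resulting sampler is used in a standard scheme of decreasing thresholds and filtering \cite{BV,KMVV,BS}.

\section{Algorithms and analysis}
Assume $\eps\le1/10$. Logarithms are binary, and $X_u$ denotes a random subset of $X$ containing each item independently with probability $u$. Let $C_2$ be the constant of Theorem~\ref{thm:pp}. Fix a sufficiently large constant $C_1$, and then a sufficiently large constant $C_0$. Set $N=(nK/\eps)^{C_0}$, $\xi=N^{-50}$ and
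\begin{gather*}
\delta=\frac{\eps}{1000},\quad I=\Big\lceil\frac{2\ln N}{\delta}\Big\rceil,\quad \gamma=\frac{\eps}{3I},\quad \delta'=\frac{\delta\gamma}{64\log N},\quad \kappa=2C_2\log N,\\
L=\lceil\log N\rceil+1,\quad \zeta=\frac{\gamma}{4L},\quad \theta=\sqrt\gamma,\quad D=\Big\lceil\frac{C_1\log N}{\gamma}\Big\rceil,\quad p=\frac1{2D},\\
m=\Big\lceil\frac{C_1\log N}{\theta^2p\zeta^2}\Big\rceil,\quad \Lambda=\Big\lceil\frac{C_1m^2\log^4N}{p\delta^2}\Big\rceil.
\end{gather*}
The displayed parameters and their reciprocals are $\Ot(1)$ and at most $N$. A quantity is \emph{negligible} if it is $O(N^{-5})$. We use the fact that search and maximum finding among $x$ candidates take $O(\sqrt x\log N)$ evaluations, with negligible failure probability \cite{BBHT,DH}.

\subsection{Parallel search algorithm \textsc{Search}}\label{sec:search}
In this and the next subsection, $g$ is a monotone submodular function on $V\subseteq E$ with $g(\emptyset)=0$ and $g(e)\le1$ for all $e$. Given a threshold $0<a\le1-3\gamma$, let
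\[Y=\{e\in V:g(e)\ge a\},\qquad Y^+=\{e\in V:g(e)\ge a+3\gamma\}.\]
In the analysis we assume $Y\neq\emptyset$. The following inequality says that a small set cannot overlap much with many items of a random set.

\begin{lemma}[Overlap inequality]\label{lem:overlap}
Let $R(u)$ contain each item $d$ independently with probability $\alpha_du$, where $\alpha_d\in[0,1]$. Fix sets $X,U$ and write $X^e(u)=X\cup(R(u)\setminus e)$. Then
\[\sum_e\alpha_e\int_0^1\Ex\big[g(e\mid X^e(u))-g(e\mid X^e(u)\cup U)\big]\,du\le|U|,\]
and every integrand is non-negative.
\end{lemma}
\begin{proof}
For every $A$ we have $g(e\mid A)-g(e\mid A\cup U)=g(U\mid A)-g(U\mid A+e)\ge0$. Hence the weighted sum of the integrands equals $-\frac{d}{du}\Ex\,g(U\mid X\cup R(u))$. Its integral is at most $g(U)\le|U|$.
\end{proof}

The search keeps a set $S$ in superposition, with one qubit per item. It is given a classical set $W$ of seeds, disjoint from $S$, with weights $\alpha_d\in[0,1]$. We put $\alpha_d=1$ for $d\in S$ and $\alpha_d=0$ outside $S\cup W$. Let $v(x)=2\sqrt{x(1-x)}$, and let $\bar v\ge\sqrt p$ be its mean on $[p,2p]$. Define thresholds $t_\ell=a+3\ell\zeta$ for $1\le\ell\le L$. Note that $t_L+\zeta\le a+\gamma$.

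\paragraph{Algorithm 1: \textsc{Test}.} Steps 2--5 are controlled on $S$.
\begin{enumerate}
\item Choose a level $\ell$, with probability $2^{-\ell}$ for $\ell<L$ and $2^{1-L}$ for $\ell=L$. Independently choose a uniform sign $\sigma$ and uniform $p_1,\dots,p_m\in[p,2p]$.
\item (Operator $\op P$.) Take $m$ fresh registers with one qubit per item. Rotate qubit $d$ of register $j$ to $\sqrt{1-\alpha_dp_j}\ket0+\sqrt{\alpha_dp_j}\ket1$.
\item (Operator $\op O$.) Multiply $\ket{R_1,\dots,R_m}$ by $\exp(\mathrm i\sigma\theta\sum_jg(R_j))$.
\item (Operator $\op M$.) Work in the Pauli-$y$ eigenbasis of the qubits $(d,j)$ with $d\in S$, with eigenvalues $y_{d,j}=\pm1$. Let $\hat q_d=\sigma\sum_jy_{d,j}/(m\theta\bar v)$. Write only the set $B=\{d\in S:\hat q_d<t_\ell\}$ to a fresh register.
\item Apply $\op O^{-1}$ and then $\op P^{-1}$.
\item Replace $S$ by $S\setminus B$. The fresh registers are never used again.
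\end{enumerate}

A test makes $4m$ queries. Define the \emph{score} of $d\in S$ by
\[q_d(S)=\Ex\Big[\frac{v(p_1)}{\bar v}\cdot\frac{\sin(\theta g(d\mid R))}{\theta}\Big]\le g(d),\]
where $R$ contains each $d'\ne d$ independently with probability $\alpha_{d'}p_1$.

Suppose the $y_{d,j}$ were measured after step 3. Given the contents $R$ of the other qubits of its register, qubit $(d,j)$ has relative phase $\sigma\theta g(d\mid R)$. So $\hat q_d$ has mean $q_d(S)$. The registers are independent, and Hoeffding's inequality gives, for all $S,\ell,\sigma$,
\begin{equation}\label{eq:conc}
\Pr\big[\,|\hat q_d-q_d(S)|>\zeta\text{ for some }d\in S\,\big]\le\xi.
\end{equation}
One register changes $\hat q_d$ by at most $2/(m\theta\bar v)\le\zeta/2$. So \eqref{eq:conc} also holds if one register is in an arbitrary state.

The \emph{ambiguous set} of a test is $U=\{d\in S:|q_d(S)-t_\ell|\le\zeta\}$. It is a subset of $Y$ and does not depend on $\sigma$ or the $p_j$.

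\paragraph{Algorithm 2: \textsc{Search}$(W,\alpha,T)$.} Start with $S=\emptyset$. Repeat $T$ times: rotate the qubit of every item of $V\setminus W$ by an angle $\varphi$, so that $\ket0\mapsto\cos\varphi\ket0+\sin\varphi\ket1$, and apply \textsc{Test}. Measure and return $S$.

\medskip
Let $\mu=(T\varphi)^2$. We will always have $\varphi\ge1/N$, $T\le\sqrt N$ and $\mu\le1/\kappa$. In the analysis we keep all used registers, and we store the random choices of each test in superposition in one more fresh register. The state is then a vector, and a test is an isometry
\[\op K\ket S=\sum_{B\subseteq S}\ket{S\setminus B}\ket B\ket{\Gamma_{S,B}}.\]
The pair $(S\setminus B,B)$ determines $S$, so different sets $S$ do not interfere during a test. Probabilities of events about $S$ or $U$ refer to a hypothetical measurement at the time in question.

\begin{lemma}\label{lem:basic}
\textsc{Search} has the following properties.
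\begin{enumerate}
\item[(a)] At all times, $\Pr[A\subseteq S]\le\mu^{|A|}$ for every $A$.
\item[(b)] After each test, $\Pr[S\not\subseteq Y]\le\xi$. Before each test, there is a measure $\nu$ such that $\Pr[S\in\mathcal E]\le2\nu(\mathcal E)+2\xi$ for every event $\mathcal E$, and
\begin{equation}\label{eq:spread}
\nu\{S:A\subseteq S\}\le\mu^{|A\cap Y|}\varphi^{2|A\setminus Y|}\quad\text{for every }A.
\end{equation}
\item[(c)] The ambiguous sets $U_1,\dots,U_T$ of the tests satisfy $\sum_t\Ex|U_t|\le3\mu|Y|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x_t(A)=\Pr[A\subseteq S]^{1/2}$ after $t$ steps. A test cannot increase this quantity. Expanding the rotations according to the set $A'\subseteq A$ of qubits that move from $0$ to $1$ gives
\[x_t(A)\le\sum_{A'\subseteq A}\varphi^{|A'|}x_{t-1}(A\setminus A').\]
By induction $x_t(A)\le(t\varphi)^{|A|}$, and this bound also holds just before test $t$.

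(b) Items outside $Y$ have score below $a$, so the first claim follows from \eqref{eq:conc}. For the second, project the state after the previous test onto $S\subseteq Y$. This changes it by at most $\sqrt\xi$. Apply the rotations to the projected vector, and let $\nu$ be the resulting measure. In the expansion above, only terms with $A'\supseteq A\setminus Y$ remain, which gives \eqref{eq:spread}.

(c) Fix $d\in Y$. Rotation $t$ increases $\Pr[d\in S]$ by at most $2\varphi x_{t-1}(d)+\varphi^2\le(2t-1)\varphi^2$. So $d$ is discarded at most $\mu$ times in expectation. Given $S\ni d$, the item $d$ is ambiguous for at most one level $\ell$. If $\ell<L$, the higher levels have the same total probability as $\ell$, and they discard $d$ except with probability $\xi$. Level $L$ has probability at most $1/T$. Hence in each test
\[\Pr[d\in U]\le\Pr[d\in B]+\xi+\mu/T.\]
Summing over the tests gives at most $2\mu+T\xi\le3\mu$.
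\end{proof}

We next measure how much a single item affects the rest of the search.

\begin{definition}[Disturbance]
For $e\notin W$ and $\beta\in[0,1]$, let $\psi_t(\beta)$ be the state after $t$ steps of \textsc{Search} when $e$ is an additional seed of weight $\beta^2$. Define $\dist_e(W,\alpha)=\max_{t\le T}\|\psi_t(1)-\psi_t(0)\|$.
\end{definition}

By \emph{random weights} we mean $\alpha_d=\beta_d^2$, where the $\beta_d$ are independent with density $1/(10\beta\ln N)$ on $[N^{-10},1]$.

\begin{lemma}[Disturbance inequality]\label{lem:decouple}
For every set $W$ with random weights,
\[\sum_{e\in W}\Ex\big[\dist_e(W\setminus e,\alpha)^2\big]=O\Big(\frac{m^2\log^2N}{p}\,\mu|Y|\Big).\]
\end{lemma}
\begin{proof}
Fix the weights and a seed $e$, and let $\partial$ be the derivative in $\beta=\beta_e$. Write
\[\Gamma_S=\sum_B\ket B\ket{\Gamma_{S,B}},\qquad \mathcal L_e=\sum_{t=1}^T\Ex\|\partial\Gamma_{S_t}\|^2,\]
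where $S_t$ is distributed as $S$ before test $t$. For fixed random choices of the test, $\Gamma_S=\op P^\dagger\op A\op P\ket0$ with $\op A=\op O^\dagger\op M\op O$.

\emph{Step 1: squared derivatives add over time.} Changing the sign $\sigma$ conjugates $\op O$ and $\op M$, and $\op P$ is real. Since $\sigma$ is uniform, $\langle\Gamma_S|\partial\Gamma_S\rangle$ is real. Since $\|\Gamma_S\|=1$ for all $\beta$, it is zero. Thus $\op K^\dagger\partial\op K=0$, and $(\partial\op K)^\dagger\partial\op K$ is diagonal with entries $\|\partial\Gamma_S\|^2$. The two terms in the product rule for $\partial\psi_t$ are therefore orthogonal, and
\begin{equation}\label{eq:fisher}
\|\partial\psi_t\|^2=\|\partial\psi_{t-1}\|^2+\Ex\|\partial\Gamma_{S_t}\|^2\le\mathcal L_e.
\end{equation}

\emph{Step 2: one test.} Fix $S$ and the random choices. Qubit $(e,j)$ is rotated by $\arcsin(\beta\sqrt{p_j})$, whose derivative is at most $1$. Let $\op H_j=\ket1\bra0-\ket0\bra1$ be the generator of this rotation. Then
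\[\|\partial\Gamma_S\|\le\sum_{j=1}^m\|(\op A\op H_j-\op H_j\op A)\op P\ket0\|\le2m.\]
We bound term $j$ more carefully. As $e\notin S$, the operator $\op M$ does not act on qubit $(e,j)$. So $\op A=\op A_0\otimes\ket0\bra0+\op A_1\otimes\ket1\bra1$, where $\op A_z=\op O_z^\dagger\op M\op O_z$ and $\op O_z$ is $\op O$ with that qubit set to $z$. Term $j$ equals $\|(\op A_1-\op A_0)\chi\|$, where $\chi$ is the product state of the other qubits.

Let $\op M'$ be like $\op M$, except that it uses $q_d(S)$ instead of $\hat q_d$ for $d\notin U$. It acts only on the qubits of items in $U$ and on the register for $B$. Put $\op A'_z=\op O_z^\dagger\op M'\op O_z$. The operators $\op M$ and $\op M'$ agree whenever all estimates are within $\zeta$ of the scores. By \eqref{eq:conc} with one arbitrary register, $\|(\op A_z-\op A'_z)\chi\|^2$ is at most $4\xi$ on average over the random choices.

Now $\op O_1=\op O_0\Phi$, where $\Phi=\exp(\mathrm i\sigma\theta g(e\mid R_j\setminus e))$. Let $R=R_j\setminus(U+e)$ and define the diagonal operators
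\[\Phi_0=\exp(\mathrm i\sigma\theta g(e\mid R)),\qquad \Phi_1=\Phi\Phi_0^\dagger,\qquad \Delta_e=g(e\mid R)-g(e\mid R\cup U).\]
By submodularity, $|\Phi_1-1|\le\Delta_e\le1$ entrywise. Neither $\Phi_0$ nor $\Delta_e$ involves a qubit of $U$, so both commute with $\op A'_0$. Hence $\op A'_1=\Phi_1^\dagger\op A'_0\Phi_1$, and
\[\|(\op A'_1-\op A'_0)\chi\|\le\|(\Phi_1-1)\chi\|+\|(\Phi_1^\dagger-1)\op A'_0\chi\|\le2\|\Delta_e\chi\|.\]
Here $\|\Delta_e\chi\|^2$ is the mean of $\Delta_e^2$ for a product-distributed set $R$. Averaging over the random choices gives
\begin{equation}\label{eq:onetest}
\|\partial\Gamma_S\|^2\le8m^2\,\Ex[\Delta_e\mid S]+32m^2\xi.
\end{equation}

\emph{Step 3: summing over seeds.} Fix $S$ and $\ell$, and hence $U$. Since $p_j$ is uniform on an interval of length $p$, Lemma~\ref{lem:overlap} for the weights on $(W\cup S)\setminus U$ gives $\sum_{e\in W}\alpha_e\Ex[\Delta_e\mid S,\ell]\le|U|/p$. By \eqref{eq:onetest}, Lemma~\ref{lem:basic}(c) and $\mu|Y|\ge N^{-2}$,
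\begin{equation}\label{eq:sum}
\sum_{e\in W}\beta_e^2\mathcal L_e=O(m^2\mu|Y|/p).
\end{equation}

\emph{Step 4: integration.} Fix the other weights and let $\beta_e$ vary. By \eqref{eq:fisher}, $\dist_e\le\int_0^1\sqrt{\mathcal L_e}\,d\beta$. The range $\beta<N^{-10}$ contributes a negligible amount because $\mathcal L_e\le4m^2T$. On the remaining range, Cauchy--Schwarz gives
\[\Big(\int\sqrt{\mathcal L_e}\,d\beta\Big)^2\le\int\frac{d\beta}{\beta}\int\beta\mathcal L_e\,d\beta=(10\ln N)^2\,\Ex_{\beta_e}[\beta_e^2\mathcal L_e].\]
Average over the other weights, sum over $e$, and apply \eqref{eq:sum}.
\end{proof}

An item must also avoid being discarded. Let $Z=Y_{\kappa\mu}$ and $J=V_{\kappa\varphi^2}$ be independent random sets.

\begin{definition}[Safe item]
An item $e\notin W$ is \emph{safe} for $W$ if $\Pr[g(e\mid W_{1/2}\cup Z\cup J)<a+2\gamma]\le\gamma/32$.
\end{definition}

\begin{lemma}\label{lem:safe}
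If $e$ is safe for $W$, then for any weights, each test of \textsc{Search} discards $e$ with probability $O(\xi)$.
\end{lemma}
\begin{proof}
For $H\subseteq W$, define the increasing family $\mathcal F_H=\{X:g(e\mid H\cup X)<a+2\gamma\}$. Let $x_H(S)=\Pr[(S\setminus e)_{1/D}\in\mathcal F_H]$ and $x=\gamma/16$. Call $H$ \emph{good} if $\Pr[Z\cup J\in\mathcal F_H]<1/2$. By Markov's inequality, $H=W_{1/2}$ is good except with probability $x$.

Let $\nu$ be the measure of Lemma~\ref{lem:basic}(b). For good $H$, Lemma~\ref{lem:tail} gives
\[\nu\{S:x_H(S)\ge x\}\le(2/x)2^{-xD/2}\le x\xi.\]
So for all $S$ outside a family of $\nu$-measure $\xi$, we have $\Pr_H[H\text{ is good and }x_H(S)\ge x]\le x$. For such $S$, $\Ex_Hx_H(S)\le3x$.

Given $p_1$, the set $R$ in the definition of $q_e(S)$ is stochastically dominated by $W_{1/2}\cup(S\setminus e)_{1/D}$. Also $v(p_1)/\bar v\le\sqrt2$, and $\sin(\theta y)/\theta\ge y-\theta^2/6$ for $y\in[0,1]$. Therefore
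\[q_e(S)\ge a+2\gamma-3\sqrt2x-\gamma/6>a+\gamma\ge t_\ell+\zeta.\]
The claim follows from \eqref{eq:conc} and Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Sampling algorithm \textsc{Sample}}
Lemma~\ref{lem:decouple} is about seeds, whereas we need to control items that are not seeds. The following notion transfers bounds from the former to the latter.

\begin{definition}[Defect]
The \emph{defect} of an item $e$ in a random set $W$ at rate $\pi$ is
\[\eta_e=\Pr[e\in W]+\sum_{A\not\ni e}\max\Big\{0,\ \Pr[W=A]-\frac{\Pr[W=A+e]}{\pi}\Big\}.\]
\end{definition}

The defect is at most $1$ and is convex in the distribution of $W$. It equals $\pi$ for $W=V_\pi$. By definition, every function $h$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:transfer}
\Pr[e\in W]+\Ex[h(W)\mathbf 1_{e\notin W}]\le\eta_e+\frac1\pi\Ex[h(W\setminus e)\mathbf 1_{e\in W}].
\end{equation}

\begin{lemma}\label{lem:onestage}
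Fix $W$, $\alpha$ and an item $e$ that is safe for $W$. Let $W'$ be the union of the outputs of $4\Lambda$ independent runs of \textsc{Search}$(W,\alpha,T)$, and let $\pi'=4\Lambda\mu$. The defect of $e$ in $W'$ at rate $\pi'$ is at most $2\pi'+4\dist_e(W,\alpha)+1/N$.
\end{lemma}
\begin{proof}
Consider one run. Modify each test so that it treats $e$, when present, as a seed of weight $1$. On the state of the original run, the two versions of the test differ by at most $2\Pr[e\in B]^{1/2}$. By Lemma~\ref{lem:safe}, the final state changes by $O(T\sqrt\xi)$, which is negligible even after division by $\sqrt\mu$.

Expand the modified run according to the value of the qubit of $e$ in each test. A history with $i$ changes of value contributes a unit vector times $\pm\sin^i\varphi\cos^{T-i}\varphi$. The history without changes gives the vector $\psi=\psi_T(0)$. A history whose only change is at step $t$ gives a vector at distance $\|\psi_{t-1}(0)-\psi_{t-1}(1)\|$ from $\psi_T(1)$, and hence within $2\dist_e$ of $\psi$.

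The absolute coefficients of the other histories sum to at most $\cosh\sqrt\mu-1\le\mu$ for even $i$, and to at most $\sinh\sqrt\mu-\sqrt\mu\le\mu^{3/2}$ for odd $i$. Moreover, $\cos^T\varphi\ge1-\mu$ and $\sin\varphi\cos^{T-1}\varphi\ge(1-\mu)\varphi$. Write the final state of the original run as $\ket0_e\chi_0+\sqrt\mu\ket1_e\chi_1$. Up to negligible terms,
\[\|\chi_0-\psi\|\le2\mu,\qquad\|\chi_1-\psi\|\le2\dist_e+2\mu.\]

For $A\not\ni e$, let $P_0(A)$ be the probability of the output $A$, and let $\mu P_1(A)$ be that of $A+e$. Both $\chi_0$ and $\chi_1$ have norm at most $1$, by Lemma~\ref{lem:basic}(a). Hence
\[\|P_0-P_1\|_1\le2\|\chi_0-\chi_1\|\le4\dist_e+8\mu+1/N.\]
Let $*$ denote convolution with respect to set union. Then $\Pr[W'=A]=P_0^{*4\Lambda}(A)$. Considering the cases in which exactly one run outputs $e$ gives $\Pr[W'=A+e]\ge\pi'(P_1*P_0^{*(4\Lambda-1)})(A)$. So the sum in the defect is at most $\|P_0-P_1\|_1$. Finally, $\Pr[e\in W']\le\pi'$ and $8\mu\le\pi'$.
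\end{proof}

\paragraph{Algorithm 3: \textsc{Sample}$(a,b)$,} for a batch size $b$ with $1/\delta\le b\le\delta|V|/4$.
\begin{enumerate}
\item Let $\pi_j=4^jb/|V|$ and $\varphi^2=\pi_0/(4\Lambda)$. Independently draw $W^0=V_{\pi_0}$ and $J=V_{\kappa\varphi^2}$.
\item For $j=1,2,\dots$ while $\pi_j\le\delta$: draw random weights $\alpha$ for $W^{j-1}$, and let $W^j$ be the union of the outputs of $4\Lambda$ independent runs of \textsc{Search}$(W^{j-1},\alpha,2^j)$.
\item Return $J$ and all the sets $W^j$.
\end{enumerate}

There are at most $\log N$ sets $W^j$, and the algorithm makes $\Ot(\sqrt{|V|/b})$ queries. Stage $j$ has $\mu=\pi_j/(4\Lambda)=\pi_{j-1}/\Lambda$, so the assumptions of Section~\ref{sec:search} hold and $\Pr[e\in W^j]\le\pi_j$. Define the \emph{elimination rate} $\omega_j$ as the expected fraction of items $e\in Y^+$ with $g(e\mid W^j\cup J)<a+3\gamma$.

\begin{lemma}\label{lem:fair}
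Suppose $0<|Y|\le2|Y^+|$ and $\omega_0,\dots,\omega_{j-1}\le\delta'$. Let $\bar\eta_j$ be the average, over $e\in Y^+$, of the defect of $e$ in $W^j$ at rate $\pi_j$. Then $\bar\eta_j\le6\delta$.
\end{lemma}
\begin{proof}
Consider a stage $i\le j$, and write $W=W^{i-1}$ and $\pi=\pi_{i-1}=\Lambda\mu$. For $A\not\ni e$ and $u$ uniform in $[1/2,1]$, let
\[\drop_e(A)=\Ex\big[g(e\mid A_u\cup J)-g(e\mid A_u\cup J\cup Z)\big].\]
Coupling $A_{1/2}\subseteq A_u\subseteq A$ and using Markov's inequality gives
\[\Pr[g(e\mid A_{1/2}\cup Z\cup J)<a+2\gamma]\le\Pr[g(e\mid A\cup J)<a+3\gamma]+\drop_e(A)/\gamma.\]
If $e$ is not safe for $A$, one of the two terms on the right exceeds $\gamma/64$. Define
\[h_e(A)=\min\big\{1,\ 4\,\Ex_\alpha\dist_e(A,\alpha)+64\,\drop_e(A)/\gamma^2\big\}.\]
By Lemma~\ref{lem:onestage} and convexity, the defect of $e$ in $W^i$ conditioned on $W=A$ is at most
\[2\pi_i+1/N+(64/\gamma)\Pr[g(e\mid A\cup J)<a+3\gamma]+h_e(A),\]
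whether or not $e$ is safe. If $e\in W$, we bound the conditional defect by $1$. Convexity and \eqref{eq:transfer} now give
\begin{equation}\label{eq:rec}
\bar\eta_i\le\bar\eta_{i-1}+2\pi_i+\frac1N+\frac{64\omega_{i-1}}{\gamma}+\frac1{\pi|Y^+|}\Ex\sum_{e\in W\cap Y^+}h_e(W\setminus e).
\end{equation}
By Lemma~\ref{lem:overlap}, $\sum_{e\in W}\drop_e(W\setminus e)\le2\Ex|Z|=2\kappa\mu|Y|$. For the disturbance terms, use Cauchy--Schwarz, Lemma~\ref{lem:decouple} and $\Ex|W\cap Y^+|\le\pi|Y^+|$. The last term of \eqref{eq:rec} is then at most
\[O\Big(\frac{m\log N}{\sqrt{p\Lambda}}+\frac{\kappa}{\gamma^2\Lambda}\Big)\le\frac\delta{\log N}.\]
Also $64\omega_{i-1}/\gamma$ and $1/N$ are each at most $\delta/\log N$. Since $\bar\eta_0=\pi_0$ and $2\sum_{i\ge0}\pi_i\le3\delta$, summing \eqref{eq:rec} proves the lemma.
\end{proof}

Thus \textsc{Sample} either finds a valuable set or finds a small set that eliminates many candidates.

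\begin{lemma}\label{lem:dich}
Suppose $0<|Y|\le(1+\delta)|Y^+|$. For some $j$, one of the following holds.
\begin{enumerate}
\item[(i)] With probability at least $1/2$, we have $b/2\le|W^j|\le8b$ and $g(W^j)\ge(1-\eps)a|W^j|$.
\item[(ii)] $\omega_j>\delta'$ and $\Ex|W^j\cup J|\le6b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j\ge1$ be the first stage with $\pi_j|Y|\ge b$, or the last stage if there is none. Then $\lambda=\pi_j|Y|\le4b$. We have $\Ex|W^0|=b$ and $\Ex|J|\le b$. The later sets lie in $Y$ except with probability $4\Lambda\xi$ each. So $\Ex|W^i\cup J|\le6b$ for all $i\le j$.

Suppose (ii) fails. Then $\omega_0,\dots,\omega_j\le\delta'$, and Lemma~\ref{lem:fair} applies to $W=W^j$. Call $e\in W$ \emph{useful} if $g(e\mid W\setminus e)\ge a$. Apply \eqref{eq:transfer} with $h(A)$ the indicator of $g(e\mid A)\ge a$, and sum over $Y^+$. The expected number of useful items in $Y^+$ is at least
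\[\pi_j|Y^+|(1-\omega_j-\bar\eta_j)\ge(1-7\delta)\pi_j|Y^+|\ge(1-8\delta)\lambda.\]
Items of $W$ count as eliminated, so $\omega_j\ge(1-7\delta)\pi_j$. At the last stage $\pi_j>\delta/4$, which would give $\omega_j>\delta'$. Hence $j$ is not the last stage, and $\lambda\ge b\ge1/\delta$.

By Lemma~\ref{lem:basic}(a) and the conditional independence of the runs, any two distinct items both lie in $W$ with probability at most $\pi_j^2$. So $\Ex|W|^2\le\lambda^2+\lambda$ up to a negligible term, and $\mathrm{Var}|W|\le18\delta\lambda^2$. By Chebyshev's inequality, $\lambda/2\le|W|\le2\lambda$ except with probability $162\delta$.

The expected number of items of $W$ that are not useful is at most $9\delta\lambda$. So there are at most $\eps\lambda/2$ of them, except with probability $18\delta/\eps$. Since $g(W)\ge\sum_{e\in W}g(e\mid W\setminus e)$, we obtain (i).
\end{proof}

\subsection{Thresholding algorithm \textsc{Quantum Greedy}}
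We first show how to lower the largest marginal gain in a set of items by a factor $1-\eps$.

\begin{lemma}\label{lem:sieve}
There is $Q=\Ot(1)$, $Q\ge8$, with the following property. Let $b\ge1/\delta$ and $u>0$, and suppose $f(e\mid G)\le u$ for all $e\in V$. There is a procedure that works in rounds of $\Ot(\sqrt{|V|/b})$ queries, each of which adds a subset of $V$ to $G$. This subset is either a \emph{batch} $X$, meaning that
\[b/2\le|X|\le8b\quad\text{and}\quad f(X\mid G)\ge(1-3\eps)u|X|,\]
or a \emph{filler}. There are at most $Q$ fillers, of total size at most $Qb$. When the procedure stops, $f(e\mid G)<(1-\eps)u$ for all $e\in V$, except with negligible probability.
\end{lemma}
\begin{proof}
If $|V|<4b/\delta$, add $V$ as the only filler. Otherwise let $a_i=1-2\eps+3\gamma i$ for $0\le i\le I$, so that $a_I=1-\eps$.

A round uses $g=f(\cdot\mid G)/u$ for the current $G$. For each $i<I$, run \textsc{Sample}$(a_i,b)$ independently $\lceil10\log N\rceil$ times, and query the values of the sets $W^j$. If one of them is a batch, add it. Otherwise run \textsc{Sample}$(a_i,b)$ once more for each $i$. The filler is the union of all sets $W^j\cup J$ from these new runs that have size at most $12b/\delta'$. Let $q=4(I+1)\ln(N+1)/\delta'$, and stop after $Q_1=\lceil2q\rceil\lceil10\log N\rceil$ fillers. The size bound holds with $Q=12Q_1I\log N/\delta'$. Every batch contains a new item, so there are at most $n+Q_1$ rounds.

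Let $Y(i)=\{e\in V:g(e)\ge a_i\}$ and $\Psi=\sum_i\ln(1+|Y(i)|)$. The potential $\Psi$ is non-negative and never increases. Consider a round that starts with $Y(I)\neq\emptyset$. Since $(1+\delta)^I>N$, some $i<I$ has $|Y(i)|\le(1+\delta)|Y(i+1)|$. Apply Lemma~\ref{lem:dich} with $a=a_i$.

If case (i) holds, the round adds a filler with probability at most $N^{-10}$. Otherwise case (ii) holds, and its set exceeds the size limit with probability at most $\delta'/2$. A filler then removes, in expectation, at least a $\delta'/2$ fraction of $Y(i+1)$. So it decreases $\Psi$ by at least $\delta'/4$ in expectation.

From any point on, the expected number of fillers of the second kind is therefore at most $q$. Applying Markov's inequality to successive blocks of $\lceil2q\rceil$ such fillers, their number reaches $Q_1$ with probability at most $N^{-10}$. Hence $Y(I)$ is empty at the end, except with negligible probability.
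\end{proof}

The next algorithm receives a set $E'\subseteq E$ of items of cost at most $s$, a target cost $0<K'\le K$, and a number $M\ge\max_ef(e)$. We may assume $M>0$. Split $E'$ into classes $V^l$ with costs in $(c_l/(1+\eps),c_l]$, where $c_l=(1+\eps)^l$.

\paragraph{Algorithm 4: \textsc{Quantum Greedy}$(E',K')$.} Start with $G=\emptyset$, and stop as soon as $c(G)>K'$. For $\tau=M,(1-\eps)M,\dots$ while $(1+\eps)\tau>\eps M/K'$, process each class $V^l$ as follows. Here $H=\Ot(1)$ is the number of pairs $(\tau,l)$, and $b_l=\eps K'/(QHc_l)$.
\begin{enumerate}
\item If $b_l\ge1/\delta$, apply Lemma~\ref{lem:sieve} to $V^l$ with $u=\tau c_l$ and $b=b_l$.
\item Otherwise, while quantum search finds $e\in V^l$ with $f(e\mid G)\ge(1-\eps)\tau c_l$, add $e$ to $G$.
\end{enumerate}

Let $\emptyset=G_0\subseteq\dots\subseteq G_r$ be the successive values of $G$. Let $\rho_i=\max_{e\in E'}f(e\mid G_i)/c(e)$ be the largest marginal density.

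\begin{lemma}\label{lem:greedy}
\textsc{Quantum Greedy} makes $\Ot\big(1+\sqrt{\min\{n,c(E')/K'\}}\big)$ queries. With probability $1-O(1/N)$:
\begin{enumerate}
\item[(a)] Each step adds cost at most $\max\{s,\eps K'\}$, and the fillers cost at most $\eps K'$ in total.
\item[(b)] Every other step satisfies $f(G_{i+1})-f(G_i)\ge(1-4\eps)\rho_i\,c(G_{i+1}\setminus G_i)$.
\item[(c)] Either $c(G_r)>K'$ or $\rho_r\le\eps M/K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the choice of $b_l$. By induction, while the threshold is $\tau$, every $e\in V^l$ has $f(e\mid G)\le\tau c_l$. So $\rho_i\le(1+\eps)\tau$. Batches and single items have density at least $(1-3\eps)\tau$. This gives (b), and the stopping rule gives (c).

A batch contains at least $(1-3\eps)b_l/2$ new items. Hence a class with $b_l\ge1/\delta$ contributes $\Ot(1)$ batches and fillers, and $|V^l|/b_l$ is at most $n$ and at most $\Ot(c(E')/K')$. A class with $b_l<1/\delta$ has $K'/c_l=\Ot(1)$. It therefore contributes $\Ot(1)$ items, and its size is at most $n$ and at most $\Ot(c(E')/K')$. The query bound follows.
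\end{proof}

To compute $M$, partition $E$ into at most $2w+1$ feasible sets and find the largest of their values. This takes $\Ot(\sqrt w)$ queries and gives $\max_ef(e)\le M\le f(\opt)$. In the rest of the analysis we rescale $f$ so that $f(\opt)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:card}]
We prove more generally that $\Ot(\sqrt w)$ queries give ratio $1-1/\ee-O(\eps)$ whenever all items of $\opt$ cost at most $\eps K$. Run \textsc{Quantum Greedy} on the items of cost at most $\eps K$, with $K'=(1-\eps)K$. The set $G_r$ is feasible, and submodularity gives $\rho_i\ge(1-f(G_i))/K$.

If $\rho_r\le\eps M/K'$, then $f(G_r)\ge1-2\eps$. Otherwise the steps in Lemma~\ref{lem:greedy}(b) have total cost at least $(1-\eps)K'$. Such a step of cost $x$ multiplies $1-f(G)$ by at most $\exp(-(1-4\eps)x/K)$. Hence
\[f(G_r)\ge1-\exp\big(-(1-4\eps)(1-\eps)^2\big)\ge1-1/\ee-O(\eps).\]
This covers $k\ge1/\eps$. For $k<1/\eps$, ordinary \textsc{Greedy} with quantum maximum finding uses $\Ot(k\sqrt n)=\Ot(\sqrt{n/k})$ queries. Rescaling $\eps$ completes the proof.
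\end{proof}

\subsection{Knapsack algorithm \textsc{Quantum Greedy+Max}}
We now add the augmentation step of \cite{AYZ}. The main case of the analysis is their argument with the most expensive optimal item. The other cases account for the capacity lost to fillers. Assume that $1/\eps$ is an even integer.

\paragraph{Algorithm 5: \textsc{Quantum Greedy+Max}.} For every positive multiple $s$ of $\eps^2K$ with $s\le(1-\eps)K$:
\begin{enumerate}
\item Run \textsc{Quantum Greedy} with accuracy $\eps^2$ and $K'=K-s$ on the items of cost at most $s$. Record $G_r$.
\item Let $G$ be the last $G_i$ of cost at most $K'$. Augment each of $G$ and $\emptyset$ with the best item of cost at least $\eps K$ that fits, if there is one. Record both sets.
\end{enumerate}
Return the best recorded set.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
All recorded sets are feasible by Lemma~\ref{lem:greedy}(a). At most $w/\eps$ items cost at least $\eps K$, and $K'\ge\eps K$. So the algorithm makes $\Ot(\sqrt w)$ queries.

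Suppose that in some run a set $X\subseteq E'$ has $f(X\mid G)\ge x>\eps^2c(X)/K'$. Then $\rho_i\ge x/c(X)>\eps^2M/K'$ for all $G_i\subseteq G$. By Lemma~\ref{lem:greedy}, the run ends with $c(G_r)>K'$ and
\begin{equation}\label{eq:dense}
f(G_r)\ge(1-5\eps^2)\,xK'/c(X).
\end{equation}
Let $o_1$ be the most expensive item of $\opt$, and let $X=\opt\setminus o_1$.

If $c(o_1)<\eps K$, the run with $s=\eps K$ gives $1-1/\ee-O(\eps)$, as in the previous proof.

If $\eps K\le c(o_1)\le(1-\eps)K$, consider the run with $s-\eps^2K<c(o_1)\le s$. Then $o_1$ fits together with $G$, so we are done if $f(G+o_1)\ge1/2$. Otherwise $f(X\mid G)\ge f(X\mid G+o_1)>1/2$. Also $c(X)\le K'+\eps^2K\le(1+\eps)K'$. By \eqref{eq:dense}, $f(G_r)\ge1/2-O(\eps)$.

If $c(o_1)>(1-\eps)K$, augmenting $\emptyset$ suffices when $f(o_1)\ge1/2$. Otherwise $f(X)>1/2$ and $c(X)<\eps K$. Consider the run with $s=K/2$. Either $f(G)\ge1/2-4\eps$, or $f(X\mid G)\ge4\eps$ and \eqref{eq:dense} gives $f(G_r)\ge1/2$. Rescaling $\eps$ completes the proof.
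\end{proof}

\subsection{Query lower bound}
The algorithm for Theorem~\ref{thm:beyond} is in Appendix~\ref{app:beyond}. The lower bound combines one expensive item with a capped modular function, a kind of function also used in \cite{JSY}.

\begin{theorem}
Any quantum algorithm that gives a $(1/2+\eps)$-approximation under a knapsack constraint with probability at least $2/3$ makes $\Omega(\eps\sqrt n)$ queries, even when $w<2$ and $K\le n$.
\end{theorem}
\begin{proof}
Let $K=n-1$. One item $z$ costs $K-1$ and all the others cost $1$, so $w<2$. One unknown unit-cost item $o$ is marked. With $R=\lceil1/\eps\rceil$, define the monotone submodular function
\[f(S)=R\cdot\mathbf 1_{z\in S}+\min\{R,\ |S\setminus z|+R\cdot\mathbf 1_{o\in S}\}.\]
The set $\{z,o\}$ has value $2R$. Every other feasible set has value at most $R+1<(1/2+\eps)2R$. So the algorithm must find $o$. The value $f(S)$ depends on $o$ only if $|S\setminus z|<R$. Hence a query to $f$ can be simulated by $O(R)$ queries of the form ``is this item marked?''. Finding $o$ takes $\Omega(\sqrt n)$ such queries \cite{BBBV}.
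\end{proof}

\appendix
\section{Threshold and tail inequalities}
A family of sets is \emph{increasing} if it is closed under taking supersets. We use the following form of \cite[Theorem 1.1]{PP}.

\begin{theorem}[Park--Pham]\label{thm:pp}
There is a constant $C_2\ge1$ with the following property. Let $\mathcal F$ be an increasing family on a finite set $X$ with $|X|\ge2$, and let $u=C_2q\log|X|\in(0,1]$. If $\Pr[X_u\in\mathcal F]<1/2$, then there is a family $\mathcal G$ with $\sum_{A\in\mathcal G}q^{|A|}\le1/2$ such that every member of $\mathcal F$ contains a member of $\mathcal G$.
\end{theorem}

\begin{lemma}\label{lem:tail}
In the setting of Section~\ref{sec:search}, let $\nu$ satisfy \eqref{eq:spread}, and let $\mathcal F$ be an increasing family on $V$ with $\Pr[Z\cup J\in\mathcal F]<1/2$. For every $x\in(0,1]$,
\[\nu\{S:\Pr[S_{1/D}\in\mathcal F]\ge x\}\le(2/x)2^{-xD/2}.\]
The same holds with $(S\setminus e)_{1/D}$ in place of $S_{1/D}$.
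\end{lemma}
\begin{proof}
Let $X$ contain $T^2$ copies of each item of $Y$ and one copy of every other item. We may assume $|X|\ge2$, as always holds in \textsc{Sample}. Let $\mathcal F'$ consist of the subsets of $X$ whose underlying items form a member of $\mathcal F$. Take $q=\varphi^2$. Since $|X|\le N^2$, the set of items underlying $X_u$ is stochastically dominated by $Z\cup J$. So Theorem~\ref{thm:pp} gives a family $\mathcal G$ for $\mathcal F'$.

Draw $S$ from $\nu$, and form $S'$ by choosing a uniform copy of each of its items. By \eqref{eq:spread} and $\mu=T^2q$, the event $A\subseteq S'$ has measure at most $q^{|A|}$. Hence the event that $S'$ contains $r$ disjoint members of $\mathcal G$ has measure at most $2^{-r}$.

Now fix $S$ with $\Pr[S_{1/D}\in\mathcal F]\ge x$, and color its items uniformly with $D$ colors. The expected fraction of color classes in $\mathcal F$ is at least $x$. So with probability at least $x/2$, at least $r=\lceil xD/2\rceil$ classes lie in $\mathcal F$. In that case $S'$ contains $r$ disjoint members of $\mathcal G$. Comparing the two bounds proves the inequality. The last claim holds because $\mathcal F$ is increasing.
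\end{proof}

\section{Omitted proofs}\label{app:beyond}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:beyond}]
Fix a small $\eps$ such that $t=1/\eps$ is an integer. We obtain ratio $1-1/\ee-O(\eps)$.

\emph{Splitting the optimum.} Sort $\opt$ by decreasing cost. If it has at most $2t^2$ items, call them $o_1,\dots,o_r$ and let $O=\emptyset$. Otherwise split its first $2t^2$ items into $t$ consecutive groups of size $2t$. By submodularity, deleting one of these groups loses value at most $\eps$. Let $o_1,\dots,o_r$ be the items before this group and $O$ the set of items after it. In both cases $r\le2t^2$, and $O^*=O\cup\{o_1,\dots,o_r\}$ has value at least $1-\eps$.

To \emph{guess} a quantity means to branch over all its possible values; the algorithm returns the best feasible set from any branch. Guess $r$ and whether $O$ is empty. Using $M\le f(\opt)\le nM$, guess a number $\hat v\in[f(\opt)/2,f(\opt)]$. If $O\ne\emptyset$, let $s_0$ be the smallest cost in the deleted group. Guess a power of two $s\in[s_0,2s_0)$ and a number $K'$ with
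\[c(O)/(1+\eps)^2\le tK'\le c(O)/(1+\eps).\]
This takes $\mathrm{polylog}(nK)$ branches.

\emph{The algorithm.} We keep a set $G$ and an $r\times t$ table of items, both initially empty. Choose one uniform entry in each row, independently. Let $X$ be the set of items in the chosen entries, and let $X^{-i}$ be defined in the same way without row $i$. Put $F=\Ex f(G\cup X)$. Such expectations can be computed exactly with $O(t^r)=O(1)$ queries. Round $j=1,\dots,t$ has two parts.
\begin{enumerate}
\item For $i=1,\dots,r$, guess $\Ex f(o_i\mid G\cup X^{-i})$ rounded down to a multiple of $\eps\hat v/r$. Find the cheapest item $e$ for which $\Ex f(e\mid G\cup X^{-i})$ is at least the guess, and put it in entry $(i,j)$.
\item If $O\neq\emptyset$, run \textsc{Quantum Greedy} on the function $S\mapsto\Ex f(S\mid G\cup X)$ and the items of cost at most $s$, with target $K'$ and accuracy $\eps^2$. Add its output to $G$.
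\end{enumerate}
The branch outputs the best realization of $G\cup X$. The guesses in the first part multiply the number of branches by a constant, and each branch makes $\Ot(\sqrt n)$ queries.

\emph{Feasibility.} Consider the branch with correct guesses. Every item in row $i$ costs at most $c(o_i)$. If $O\ne\emptyset$, Lemma~\ref{lem:greedy}(a) gives
\[c(G)\le t((1+\eps)K'+s)\le c(O)+2ts_0.\]
The deleted group costs at least $2ts_0$, so every realization of $G\cup X$ is feasible.

\emph{Value.} Let $F_j$ be the value of $F$ after round $j$, and let $m_o=\Ex f(o\mid G\cup X)$ at that time. Marginal gains earlier in the round are at least as large. So filling entry $(i,j)$ increases $F$ by at least $(m_{o_i}-\eps/r)/t$.

In the second part, all the densities $\rho_i$ are at least $\sum_{o\in O}m_o/c(O)$. By Lemma~\ref{lem:greedy}, either $F$ increases by at least $(1-O(\eps))\sum_{o\in O}m_o/t$, or $\sum_{o\in O}m_o\le\eps^2Mc(O)/K'=O(\eps)$. Since $\sum_{o\in O^*}m_o\ge f(O^*)-F_j$, in both cases
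\[F_j-F_{j-1}\ge\frac{1-O(\eps)-F_j}{t}.\]
Therefore $F_t\ge(1-(1+1/t)^{-t})(1-O(\eps))\ge1-1/\ee-O(\eps)$.
\end{proof}

\end{document}
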